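\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf Norm forms, Riccati and KP hierarchies beyond rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a rank one condition, a matrix Riccati hierarchy is known to produce solutions of the scalar KP hierarchy. For rank $r$ it produces solutions of the $r\times r$ matrix KP hierarchy. We show that, for solutions in general position, the latter is equivalent to a scalar identity of Fay type for a single tau function, and that this function determines the matrix solution up to conjugation and an additive constant. The identity makes sense for a homogeneous polynomial $N$ on a vector space without any product. If $\log N$ has nondegenerate Hessian, we prove that solutions in general position exist precisely if the space is a semisimple associative algebra on which $N$ is multiplicative. All of them then come from the KP hierarchy in this algebra. For $r=2$ the identity is a determinantal equation of Cayley--Menger type. We also treat the discrete KP hierarchy.
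\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili (KP) hierarchy can be condensed into one functional equation for its tau function, the differential Fay identity \cite{TT}. Writing $\tau^z$ for the Miwa shift $\tau(\mathbf t-[z^{-1}])$, this identity says that $(z-w)\,\tau\tau^{zw}/(\tau^z\tau^w)$ has the form $A(z)-A(w)$. The hierarchy also exists with dependent variable in any associative algebra (see \cite{DMHfunc,BM}, for example).

Dimakis and M\"uller-Hoissen derived this noncommutative hierarchy from ordinary differential equations in weakly nonassociative algebras \cite{DMHna}. In \cite{DMH} they specialized these equations to a matrix Riccati hierarchy. If its coefficient $Q$ has rank one, a determinant $\tau$ associated with the solution is a scalar KP tau function (see also \cite{GK}), and the same holds for the discrete KP hierarchy. If $Q$ has rank $r>1$, their result is a solution of the $r\times r$ matrix hierarchy, with no equation for $\tau$ itself. The usual bilinear description of that hierarchy involves $r^2-r+1$ tau functions \cite{Teo,FCW}, and the first Hirota equation for $\tau$ acquires a source term built from the matrix solution (see \cite{Rod} for a recent instance).

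We show that generically the single function $\tau$ suffices, for every $r$. It satisfies the Fay identity with $z-w$ replaced by $(z-w)^r$ and $A(z)-A(w)$ by the determinant of a difference of matrices. This direction is elementary and is akin to the addition formulae for non-abelian theta functions \cite{Fay,GP}. The new result is the converse: this one scalar identity, in which $A$ is subject to no differential equation, implies the whole matrix hierarchy. In fact we replace the determinant by a general form and recover the associative product from the identity.

Several ingredients have precedents. Generic vector bundles on curves of large genus have been recovered from their theta divisors in \cite{BV,HH}, which parallels our uniqueness statement. The non-abelian discrete KP equation has been interpreted in projective and conformal geometry in \cite{Dol,KS}, where the associative algebra is given in advance. Our proof follows the classical pattern in which a plane is coordinatized by the slopes of its lines \cite{BB} and a further dimension forces associativity. Forms permitting composition were classified by Schafer \cite{Sch}, but we do not need his theorem.

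Section~\ref{sec:norm} states the main theorem. Section~\ref{sec:ric} applies it to the Riccati hierarchy. The proof occupies sections~\ref{sec:prod} and~\ref{sec:KP}. Section~\ref{sec:DKP} deals with the discrete KP hierarchy, and section~\ref{sec:concl} collects some conclusions.

\section{Norm forms and KP}\label{sec:norm}

Let $\cO=\C[[t_1,t_2,\ldots]]$ and $x=t_1$. A superscript $u,v,z$ or $w$ on a function of $\mathbf t$ denotes a shift, $f^z=\exp(-\sum_k z^{-k}\partial_{t_k}/k)f$. All series are formal Laurent series in the inverses of these indeterminates.

Let $E$ be an associative algebra with unit $e$, let $\Phi\in E\otimes\cO$, and put
\begin{equation}\label{APhi}
A(z)=ze+\Phi^z-\Phi .
\end{equation}
The potential KP (pKP) hierarchy is equivalent to the symmetry of $A^u(z)A(u)-A(u)_x$ in $u$ and $z$ \cite[section 3.3]{DMHfunc}. Since $A^u(z)+A(u)$ is symmetric, this can be written as
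\begin{equation}\label{KP}
\big(A^u(z)+A(u)\big)\big(A(z)-A(u)\big)=B(z)-B(u),\qquad B=A_x+A^2 .
\end{equation}
With $\omega(z)=z(\Phi-\Phi^z)-(\Phi-\Phi^z)\Phi-\Phi_x$, we have
\[
A^u(z)A(u)-A(u)_x=\omega(z)^u+\omega(u)+uze+(u+z)(\Phi^{uz}-\Phi)-\Phi^{uz}\Phi+\Phi^2+2\Phi_x .
\]
Hence (\ref{KP}) is also equivalent to
\begin{equation}\label{omega}
\omega(z)^u+\omega(u)=\omega(u)^z+\omega(z),
\end{equation}
and thus, by lemma~\ref{lem:poin} below, to $\omega(z)=\theta-\theta^z$ for some $\theta$.

Now let $E$ be merely a complex vector space of dimension $d$. A homogeneous polynomial $N$ of degree $r\ge1$ on $E$ will be called a \emph{regular form} if the Hessian of $\log N$ is nondegenerate at some point. We fix $e\in E$ with $N(e)=1$. An \emph{isometry} is a linear map preserving $N$. The basic examples are
\begin{equation}\label{ss}
E=\bigoplus_i\Mat_{r_i}(\C),\qquad N(a)=\prod_i(\det a_i)^{m_i},\qquad m_i\ge1,
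\end{equation}
with $e$ the unit. For an invertible $\tau\in\cO$ and $A(z)=ze+\sum_{k\ge1}a_kz^{-k}$, $a_k\in E\otimes\cO$, we consider the identity
\begin{equation}\label{Fay}
(z-w)^r\,\frac{\tau\,\tau^{zw}}{\tau^z\,\tau^w}=N\big(A(z)-A(w)\big).
\end{equation}
The series $A$ is an auxiliary unknown which enters without derivatives or shifts. So (\ref{Fay}) is an algebraic condition on the derivatives of $\log\tau$. If it holds with $A$ given by (\ref{APhi}), we call $\tau$ a \emph{tau function of} $\Phi$.

We say that $A$ is in \emph{general position} if, at $\mathbf t=0$, the $3d$ components of the series $A(z),A_x(z),A_{xx}(z)$ satisfy no polynomial relation of degree $\le D$ with constant coefficients. Here $D$ is a sufficiently large integer depending only on $d$ and $r$. The condition means that some minor, formed from finitely many coefficients, is nonzero at $\mathbf t=0$. It is thus an open condition, and it is preserved if a $\mathbf t$-dependent invertible linear map fixing $e$ is applied to $A$.

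\begin{theorem}\label{thm:main}
Let $N$ be a regular form and let $(\tau,A)$ solve (\ref{Fay}), with $A$ in general position.\\
(1) There is an associative product on $E$, with unit $e$, for which $(E,N)$ is of the form (\ref{ss}). There are a solution $\Phi$ of the pKP hierarchy in this algebra and an isometry $g$ with entries in $\cO$, fixing $e$, such that
\[
A(z)=g\,(ze+\Phi^z-\Phi).
\]
In particular, $\tau$ is a tau function of $\Phi$.\\
(2) If $\tau$ is also a tau function of a pKP solution $\Phi'$, for any associative product on $E$ with unit $e$, then $\Phi'=h\Phi+\mathrm{const}$ with a constant isomorphism $h$ between the two algebras.
\end{theorem}

Propositions~\ref{prop:tau} and~\ref{prop:gen} show that every pair (\ref{ss}) does occur.

\medskip\noindent\emph{Remark 1.} Some genericity is needed. If $\tau_0$ is a scalar KP tau function, then $\tau=\tau_0^r$ solves (\ref{Fay}) for \emph{every} $N$, with $A$ a multiple of $e$. Moreover, the tau function of a triangular matrix solution only depends on its diagonal. \qed

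General position will be used in the following way. The monomials of degree $\le D$ in $A,A_x,A_{xx}$ remain linearly independent over any field containing $\cO$. If a linear combination of them has coefficients in $\cO$ as a series in $z$, then the scalars in the combination lie in $\cO$, because the above minor is a unit. The same applies to $A^u$, with $\cO[[u^{-1}]]$ in place of $\cO$.

A regular form vanishes to order $r$ only at $0$. Indeed, order $r$ at $h$ means $N(a+h)=N(a)$ for all $a$, which puts $h$ in the kernel of the Hessian of $\log N$. Let $\Lambda$ be the span of the translates of $N$, or equivalently of all its derivatives, and let $n=\dim\Lambda$. By what we just noted, $\Lambda$ contains all affine functions. The degree $r$ part of any element of $\Lambda$ is a multiple of $N$. With $\iota(a)\in\Lambda^*$ the evaluation at $a$, the formula
\[
\langle\iota(a),\iota(b)\rangle=N(b-a)
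\]
defines a nondegenerate bilinear form on $\Lambda^*$. We write $\mathrm dN(a)h$ for the derivative of $N$ at $a$ in the direction $h$.

\begin{lemma}\label{lem:rig}
The following holds over any field containing $\C$, with $\kappa\ne0$ a scalar.\\
(i) If $\Sigma:E\times E\to E$ is symmetric bilinear and $\mathrm d\log N(h)\,\Sigma(k,h)=0$ for all $k,h$, then $\Sigma=0$.\\
(ii) Let $\alpha,\tilde\alpha$ be $E$-valued Laurent series, or holomorphic maps on a connected manifold, with $N(\tilde\alpha(w)-\tilde\alpha(z))=\kappa N(\alpha(w)-\alpha(z))$. If $\alpha$ satisfies no polynomial relation of degree $\le r^2$, then $\tilde\alpha=g\alpha+b$ with constant $b$ and a constant linear map $g$ such that $N(ga)=\kappa N(a)$.\\
(iii) An affine map $M$ with $N(M(a))=\kappa N(a-a_0)$ is bijective, and $M(a_0)=0$.
\end{lemma}
\emph{Proof:} (i) We differentiate with respect to $h$ in a direction $l$ and then put $k=h$. This gives
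\[
\mathrm d^2\log N(h)\big(l,\Sigma(h,h)\big)=-\mathrm d\log N(h)\,\Sigma(l,h)=0 .
\]
Hence $\Sigma(h,h)=0$ for generic $h$.

(ii) Varying $z$, or taking coefficients in $z$, the right hand side spans the $n$-dimensional space $\Lambda\circ\alpha$. The left hand side stays in $\Lambda\circ\tilde\alpha$, so the two spaces agree. Thus $\tilde\alpha=\Psi\circ\alpha$ with a polynomial map $\Psi$ of degree $\le r$. By the assumption on $\alpha$, the relation $N(\Psi(b)-\Psi(a))=\kappa N(b-a)$ holds identically. Letting $b\to a$ gives $N(\Psi'(a)h)=\kappa N(h)$. So $\Psi'(a)$ is invertible by (iii). Differentiation with respect to $a$ shows that (i) applies to $\Psi'(a)^{-1}\Psi''(a)$.

(iii) $N$ is invariant under translation by the kernel of the linear part of $M$, so this kernel is zero. Then $N$ vanishes to order $r$ at $M(a_0)$. \qed

\begin{lemma}\label{lem:poin}
Let $g_u=1+O(u^{-1})$ be a matrix over $\cO[[u^{-1}]]$ with $g_u^v\,g_v=g_v^u\,g_u$. Then $g^u=g_u\,g$ for a matrix $g$ over $\cO$ with $g(0)=1$. In particular, if $k(u)=O(u^{-1})$ and $k(u)^v-k(u)$ is symmetric in $u,v$, then $k(u)=f^u-f$ for some $f$.
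\end{lemma}
\emph{Proof:} The operators $T_u:\psi\mapsto g_u^{-1}\psi^u$ commute with each other, and $T_ufT_u^{-1}=f^u$ for scalar $f$. Hence $\log T_u=-\sum_ku^{-k}\nabla_k/k$, where the $\nabla_k$ commute and $\nabla_k-\partial_{t_k}$ is a matrix. Let $g$ be the fundamental solution of this flat connection. For the last statement take $g_u=\exp k(u)$, componentwise. \qed

\begin{proposition}\label{prop:tau}
Every pKP solution in an algebra (\ref{ss}) has a tau function. It is unique up to the exponential of an affine function of $\mathbf t$.
\end{proposition}
\emph{Proof:} By (\ref{KP}), the product $(A^u(z)-A^u(w))(A(z)-A(u))$ equals
\[
B(z)-B(u)-(A^u(w)+A(u))(A(z)-A(u)),
\]
and this is symmetric in $u,w$, again by (\ref{KP}). Applying $N$, we find that $\ell(z,w)=\log[N(A(z)-A(w))/(z-w)^r]$ satisfies
\[
\ell(z,w)^u-\ell(z,w)=\ell(z,u)^w-\ell(z,u).
\]
Lemma~\ref{lem:poin} gives $\ell(z,w)=k(z)^w-k(z)$ with $k(z)=O(z^{-1})$. As $\ell$ is symmetric, a second application gives $k(z)=f^z-f$. Then $\tau=\exp f$ solves (\ref{Fay}). The second derivatives of $f$ are determined by $\ell$. \qed

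\section{The matrix Riccati hierarchy for arbitrary rank}\label{sec:ric}

We recall the setting of \cite[section 3]{DMH}. Let
\[
H=\begin{pmatrix}R&Q\\S&L\end{pmatrix},\qquad Z=\begin{pmatrix}X\\Y\end{pmatrix}=\exp\Big(\sum_kt_kH^k\Big)Z_0,\qquad \phi=YX^{-1},
\]
with constant $H$, $Z_0$ and invertible $X(0)$. Then $\phi$ solves the Riccati hierarchy whose first member is $\phi_x=S+L\phi-\phi R-\phi Q\phi$. We write $Q=VU^T$, where $U$ and $V$ have $r$ columns, and put $\Phi=U^T\phi V$ and $K=R+Q\phi$.

\begin{proposition}\label{prop:ric}
$\Phi$ solves the pKP hierarchy in $\Mat_r$, and $\tau=\det X$ is a tau function of it for $N=\det$.
\end{proposition}
\emph{Proof:} From $Z^z=(1-H/z)Z$ we obtain $X^z=(1-K/z)X$ and $(\phi-\phi^z)(z-K)=\phi_x$. Hence $\omega(z)=\theta-\theta^z$ with $\theta=U^T\phi RV$, which recovers the first statement from \cite{DMH}. Furthermore, $A(z)=z-U^T\phi_x(z-K)^{-1}V$ and
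\begin{equation}\label{ricfay}
\frac{\tau\tau^{zw}}{\tau^z\tau^w}=\frac{\det(w-K^z)}{\det(w-K)}=\det\big(1+U^T\phi_x(z-K)^{-1}(w-K)^{-1}V\big).
\end{equation}
The last matrix is $(A(z)-A(w))/(z-w)$. \qed

\begin{proposition}\label{prop:gen}
If $\phi$ has sufficiently many rows and columns, then $A$ is in general position for generic $R,S,L,U,V,\phi(0)$. Every algebra (\ref{ss}) admits pKP solutions in general position.
\end{proposition}
\emph{Proof:} The condition is Zariski open, and the matrices can be enlarged by zeros. So one example suffices. Let $\phi$ consist of $r\times r$ blocks $\phi_{il}$, $0\le i,l<m$. Take $S=0$, and let $L,R$ be the block shifts with $U^TL^i\phi R^lV=\phi_{il}$.

The part of $\partial_x^ja_k$ that is linear in $\phi$ is obtained from the polynomial $-(\lambda-\rho)^{j+1}\rho^{k-1}$ by the substitution $\lambda^i\rho^l\mapsto\phi_{il}$. For $j\le2$ and $k\le m-3$ these polynomials are linearly independent. The map from $\phi(0)$ to the corresponding values $\partial_x^ja_k(0)$ is therefore dominant. Since $\C((z^{-1}))$ has infinite transcendence degree, one of the minors defining general position is a nonzero polynomial in these values, if $m$ is large. For (\ref{ss}) we choose such data independently in each summand. \qed

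\begin{corollary}\label{cor:mat}
Let $E=\Mat_r$ and $N=\det$. If $(\tau,A)$ solves (\ref{Fay}) with $A$ in general position, then $\tau$ is a tau function of a solution of the $r\times r$ matrix pKP hierarchy. This solution is unique up to conjugation by a constant matrix and addition of a constant. In particular, for the generic Riccati data above, $\det X$ determines $U^T\phi V$ up to these operations.
\end{corollary}
\emph{Proof:} The determinant is irreducible, so there is only one summand in (\ref{ss}), with $m_1=1$. All automorphisms of $\Mat_r$ are inner. \qed

For $r=2$ the series $A$ can be eliminated explicitly.

\begin{corollary}\label{cor:CM}
Let $d\ge1$, and let $\tau\in\cO$ be invertible with
\begin{equation}\label{CM}
\det\Big((z_i-w_j)^2\,\tau^{z_iw_j}\Big)_{i,j=1}^{d+3}=0 .
\end{equation}
Suppose that the corresponding determinant of size $d+2$ is nonzero at $\mathbf t=0$. Then $\tau$ solves (\ref{Fay}) for a nondegenerate quadratic form on $\C^d$ and some $A$. If $A$ is in general position, then $d=1,2$ or $4$. In these cases $\tau$ is, respectively, the square of a scalar KP tau function, a product of two such functions, or a tau function of the $2\times2$ matrix hierarchy. Conversely, all functions of these three kinds satisfy (\ref{CM}).
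\end{corollary}
\emph{Proof:} Let $G(z,w)$ be the left hand side of (\ref{Fay}) with $r=2$. The assumptions say that its coefficient matrix has rank $d+2$, both over $\cO$ and at $\mathbf t=0$. Define $\alpha(z)=z+\alpha_1z^{-1}+\cdots$ and $\nu(z)$ by
\[
G=w^2-2\alpha(z)w+\nu(z)+2\alpha_1+O(w^{-1}).
\]
Then $\nu(z)=z^2+2\alpha_1+O(z^{-1})$, and
\[
G=\nu(z)+\nu(w)-2\alpha(z)\alpha(w)+2\Gamma(z,w),
\]
where $\Gamma$ is symmetric and contains only negative powers of $z$ and $w$. The rank of $\Gamma$ is $d-1$, also at $\mathbf t=0$. Completing squares over the local ring $\cO$ gives $\Gamma=\sum_{i=1}^{d-1}\beta_i(z)\beta_i(w)$. From $G(z,z)=0$ we get $\nu=\alpha^2-\sum\beta_i^2$, so that
\[
G=(\alpha(z)-\alpha(w))^2-\sum_i(\beta_i(z)-\beta_i(w))^2 .
\]
Theorem~\ref{thm:main} now requires $\sum m_ir_i=2$ and $d=\sum r_i^2$, which leaves the three cases listed. The converse follows from $\dim\Lambda=d+2$. \qed

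Thus the $2\times2$ matrix hierarchy is generically equivalent to the vanishing of one $7\times7$ determinant. The value $d=8$ does not occur, although the octonions have a multiplicative quadratic form.

\section{From the scalar identity to a product}\label{sec:prod}

Let $(\tau,A)$ be as in theorem~\ref{thm:main}, and let $\K$ be an algebraic closure of the quotient field of $\cO$. `Bounded' will mean bounded in terms of $d$ and $r$, and $D$ is taken larger than all the bounded degrees that occur. In this section $\mathbf t$ plays no active role. Since $\K\cong\C$ as an abstract field, we may use local analytic arguments on varieties over $\K$.

\begin{proposition}\label{prop:prod}
There are a bilinear map $\mu$ on $E\otimes\K$ with $N(\mu(a,b))=N(a)N(b)$, and a series $B(z)=O(z^2)$ with coefficients in $E\otimes\K$, such that
\begin{equation}\label{prod}
N\big(A^u(w)-A^u(z)\big)=N\big(C(u,w)-C(u,z)\big),
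\end{equation}
where $C$ is defined by $\mu\big(C(u,z),A(z)-A(u)\big)=B(z)-B(u)$.
\end{proposition}
\emph{Proof:} We construct a variety with a family of `lines', whose slopes will provide $\mu$.

\medskip\noindent\emph{Step 1: A trilinear form.} Let $\Pi(u,z)=N(A(z)-A(u))\,\iota(A^u(z))$. Three applications of (\ref{Fay}) give
\[
F(u,z,w):=\langle\Pi(u,z),\Pi(u,w)\rangle=[(z-u)(w-u)(w-z)]^r\,\frac{\tau^2\,\tau^{uzw}}{\tau^u\tau^z\tau^w}.
\]
So $F$ is multiplied by $(-1)^r$ under each transposition of its arguments.

Let $u_1,\ldots,u_n$ be new indeterminates. By general position, the vectors $\Pi(u,u_j)$ form a basis of $\Lambda^*$ over a field of series. As a series in $w$, $F(u,z,w)$ is therefore a linear combination of the $F(u,u_j,w)=\pm F(u_j,u,w)$, and hence of the $n^2$ components of the $\Pi(u_j,w)$. These do not involve $u$ or $z$. So any $n^2+1$ coefficients of $F$ with respect to $w$ satisfy a linear relation whose coefficients are series in the $u_j$, and hence also one over $\K$.

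It follows that the coefficients of $F$ with respect to $u,z$ span a space of series in $w$ of dimension $\le n^2$. Let $\cU$ be its dual, and $c(w)\in\cU((w^{-1}))$ the tautological element. Its coefficients span $\cU$, and $c(w)=w^{2r}(c_\infty+O(w^{-1}))$. There is a trilinear form $f$ on $\cU$, with the symmetry of $F$, such that
\[
F(u,z,w)=f(c(u),c(z),c(w)).
\]
The components of $\Pi(u,w)$ are linear combinations of coefficients of $F$ with respect to $z$. Hence $\Pi(u,w)=\pi_uc(w)$ with a linear map $\pi_u=(-u)^r(\pi_\infty+O(u^{-1}))$ from $\cU$ to $\Lambda^*$, and $\pi_\infty c(w)=\iota(A(w))$. In particular, there is a linear map $p\mapsto\xi_p$ from $\cU$ to $E$ with $\xi_{c(w)}=A(w)$.

\medskip\noindent\emph{Step 2: A variety of bounded degree.} Let $\mathcal Z\subset\cU$ be the common zero set of the polynomials of degree $\le r$ that vanish at $c(w)$. On $\mathcal Z$ we have $\pi_\infty p=\iota(\xi_p)$, so that
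\begin{equation}\label{cinf}
f(c_\infty,p,q)=N(\xi_q-\xi_p).
\end{equation}
An element $\lambda\in\Lambda^*$ with $\lambda(1)\ne0$ is a multiple of some $\iota(a)$ if and only if
\begin{equation}\label{cone}
\lambda(1)^{r-1}\lambda(P)=\lambda(1)^r\,P\big(\lambda|_{E^*}/\lambda(1)\big)\qquad\forall P\in\Lambda .
\end{equation}
These are polynomial equations of degree $r$.

Consider the pairs $(y,\pi)\in\mathcal Z\times\mathrm{Hom}(\cU,\Lambda^*)$ such that
\[
f(y,\cdot,\cdot)=\langle\pi\,\cdot,\pi\,\cdot\rangle,\qquad(\pi\,\cdot)(1)=f(c_\infty,y,\cdot),\qquad \pi c(w)\ \mbox{satisfies (\ref{cone})}.
\]
They form a variety, defined by equations of bounded degree in a space of bounded dimension. It contains the point $(c(u),\pi_u)$ over $\K((u^{-1}))$. Let $\cW$ be an irreducible component containing this point, and $\cX\subset\mathcal Z$ the closure of its projection to $\cU$. By B\'ezout's inequality \cite{Hei}, $\cX$ has bounded degree.

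For $(y,\pi)\in\cW$, the equations (\ref{cone}) hold for $\pi p$ whenever $p\in\mathcal Z$. So $\pi p=N(\xi_p-\xi_y)\,\iota(a_y(p))$ defines a map $a_y$ to $E$, on the part of $\cX$ where $N(\xi_p-\xi_y)\ne0$. It satisfies
\begin{equation}\label{star}
f(y,p,q)=N(\xi_p-\xi_y)\,N(\xi_q-\xi_y)\,N\big(a_y(q)-a_y(p)\big).
\end{equation}
For $(c(u),\pi_u)$ this map has an expansion
\begin{equation}\label{au}
a_{c(u)}(p)=\xi_p-u^{-1}\xi'_p+O(u^{-2}),
\end{equation}
where $\xi'$ is a polynomial map of degree $\le2$ and $\xi'_{c(w)}=A_x(w)$.

The map $(\xi,\xi'):\cX\to E\times E$ is dominant. Otherwise its image, which has bounded degree, would lie in a hypersurface of bounded degree, contrary to general position. By (\ref{au}), $(\xi,a_{c(u)})$ then has generic rank $2d$. By semicontinuity, $(\xi,a_y)$ is dominant for all $(y,\pi)$ in a dense open subset of $\cW$. We call these pairs \emph{good}. For good $(y,\pi)$, the map $(a_{c(u)},a_y)$ has generic rank $2d$ by (\ref{au}). Hence $(a_{y'},a_y)$ is dominant for generic $(y',\pi')$.

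\medskip\noindent\emph{Step 3: Collinearity.} Let $(y,\pi)\in\cW$, and let $p,q$ be smooth points of $\cX$ at which $a_y$ is defined and submersive. We claim that
\begin{equation}\label{coll}
a_y(p)=a_y(q)\quad\Longrightarrow\quad f(p,q,\cdot)\ \mbox{is a multiple of}\ f(y,p,\cdot).
\end{equation}
Note that $f(y,p,\cdot)\ne0$ by (\ref{cinf}), so the conclusion is a closed condition. By submersivity, $q$ can follow any small change of $(y,\pi,p)$, and we may therefore assume that this triple is generic. Then $\cW\to\cX$ has a local section through $(y,\pi)$. Furthermore, there is $(p,\pi_p)\in\cW$ such that $a_p$ is submersive at $y$.

By (\ref{star}), the function $y'\mapsto f(y',p,q)$ on $\cX$ vanishes to order $\ge r$ at $y$. On the other hand, it equals
\[
\pm f(p,y',q)=\pm N(\xi_{y'}-\xi_p)\,P(a_p(y')),\qquad P=\langle\iota(\cdot),\pi_pq\rangle\in\Lambda .
\]
So $P$ vanishes to order $\ge r$ at $a_p(y)$. An element of $\Lambda$ with this property is a multiple of $N(a_p(y)-\cdot)$. Hence $\pi_pq$ is a multiple of $\pi_py$, which proves (\ref{coll}). Being an algebraic statement, (\ref{coll}) also holds over extension fields.

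\medskip\noindent\emph{Step 4: The fibres of $\xi$ and of $a_y$.} Let $(y,\pi)$ be good. Near a generic point of $\cX$, we use $\xi$ and $a=a_y$ as part of a coordinate system on a polydisc.

Suppose first that $\xi_p=\xi_q$. By (\ref{au}) and the formal implicit function theorem, there is a point $q(u)=q+O(u^{-1})$ of $\cX$ with $a_{c(u)}(q(u))=a_{c(u)}(p)$. The leading order of (\ref{coll}), applied to $(c(u),\pi_u)$, gives $f(p,q,\cdot)=\beta f(c_\infty,p,\cdot)$ with a scalar $\beta$. By (\ref{cinf}) and (\ref{star}),
\[
(-1)^r\beta=N(\xi_p-\xi_y)\,N(a_y(q)-a_y(p)).
\]
The same formula holds with $c(u)$ in place of $y$, and its limit $u\to\infty$ is $(-1)^r\beta=N(\xi'_q-\xi'_p)$. Lemma~\ref{lem:rig}(ii), applied to each fibre of $\xi$, now shows that
\begin{equation}\label{Hform}
\xi'=J(\xi,a):=M(\xi)a+b(\xi),\qquad N(M(\xi)a)=N(\xi-\xi_y)N(a),
\end{equation}
with $M(\xi)$ linear, and with $M$ and $b$ holomorphic in $\xi$.

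Suppose next that $a_y(p)=a_y(q)=a$. By (\ref{coll}) and (\ref{cinf}), we have $f(p,q,\cdot)=N(\xi_q-\xi_p)\lambda$. Here $\lambda=\langle\iota(a),\pi\,\cdot\rangle$ depends only on the fibre, and $\lambda(c_\infty)=1$. We evaluate this at $c(u)$, using (\ref{star}) and (\ref{au}). With $T=\mathrm dN(e)$, the coefficient of $u^{2r-1}$ yields
\[
\mathrm d\log N(\xi_q-\xi_p)\,(\xi'_q-\xi'_p)+T(\xi_p)+T(\xi_q)=\kappa,
\]
where $\kappa$ is constant on the fibre. Letting $q\to p$, we get $\mathrm d\log N(h)\,J_\xi h=\kappa-2T(\xi)$. Differentiation with respect to $\xi$ leads to
\[
\mathrm d\log N(h)\,J_{\xi\xi}(k,h)=-2T(k)\qquad\forall\,k,h .
\]
By lemma~\ref{lem:rig}(i), this equation has at most one symmetric solution. Hence $J_{\xi\xi}=-2\Sigma$, with $\Sigma$ independent of $\xi$, $a$ and $(y,\pi)$. We define the polynomial map $\eta=\xi'+\Sigma(\xi,\xi)$ on $\cX$. Then $(\xi,\eta)$ is dominant, and $\eta$ is affine in $\xi$ for fixed $a$.

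In particular, $M(\xi)$ is affine in $\xi$. By (\ref{Hform}) and lemma~\ref{lem:rig}(iii), $M(\xi)a=\mu_y(a,\xi-\xi_y)$, where $\mu_y$ is bilinear and $N(\mu_y(a,b))=N(a)N(b)$. Consequently,
\begin{equation}\label{line}
\eta_p=b_y+\sigma(y,p)(\xi_p-\xi_y),\qquad\sigma(y,p):=\Gamma_y+\mu_y(a_y(p),\cdot),
\end{equation}
with some $b_y\in E$ and $\Gamma_y\in\mathrm{End}(E)$. Since $\cX$ is irreducible, this holds wherever $a_y$ is defined. Inserting it in (\ref{star}), we obtain
\begin{equation}\label{fline}
f(y,p,q)=N(\xi_p-\xi_y)\,N\big(\eta_q-b_y-\sigma(y,p)(\xi_q-\xi_y)\big).
\end{equation}

\medskip\noindent\emph{Step 5: The slopes.} As a polynomial in $(\xi_q,\eta_q)$, (\ref{fline}) vanishes to order $r$ exactly on the graph of $\xi\mapsto b_y+\sigma(y,p)(\xi-\xi_y)$. Since $f(y,p,q)=\pm f(p,y,q)$, this graph is unchanged if generic points $y$ and $p$ are exchanged. Hence $\sigma(y,p)=\sigma(p,y)$. By (\ref{line}), with the two points exchanged, the graph also contains $(\xi_y,\eta_y)$. So $b_y=\eta_y$.

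Let $\cM_y=\Gamma_y+\mu_y(E,\cdot)$. We fix a good $(y,\pi)$ and take $(y',\pi')$ generic. For generic $p$, the map
\[
\delta=\sigma(y,p)-\sigma(y',p)=\sigma(p,y)-\sigma(p,y')
\]
lies in $\mu_p(E,\cdot)$. It therefore satisfies $N(\delta\zeta)=N(\delta e)N(\zeta)$ for all $\zeta$. Since $(a_y,a_{y'})$ is dominant, this holds for every $\delta_a=\Gamma_y+\mu_y(a,\cdot)-\sigma'$ with $a\in E$ and $\sigma'\in\cM_{y'}$.

Given $\sigma'$, choose $a_0$ such that $\delta_{a_0}e=0$. Then $N(\delta_a\zeta)=N(a-a_0)N(\zeta)$. Lemma~\ref{lem:rig}(iii) gives $\delta_{a_0}\zeta=0$ for generic $\zeta$, so that $\sigma'\in\cM_y$. Thus all generic slopes lie in a single space $\Gamma+\mu(E,\cdot)$.

We replace $\eta$ by $\eta-\Gamma\xi$ and define $m(y,p)$ by $\mu(m(y,p),\xi_p-\xi_y)=\eta_p-\eta_y$. Then (\ref{fline}) becomes
\[
f(y,p,q)=N(\xi_p-\xi_y)\,N(\xi_q-\xi_y)\,N\big(m(y,q)-m(y,p)\big).
\]
Both sides are regular on the part of $\cX^3$ where the first two factors are nonzero, so the identity holds on all of this part. At $(c(u),c(z),c(w))$ it is (\ref{prod}), with $B(z)=\eta_{c(z)}$. \qed

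\section{From the product to KP}\label{sec:KP}

We now prove theorem~\ref{thm:main}. The first task is to express the shift of $A$ through $A$ and $A_x$.

Composing $\mu$ in its first argument with an isometry, we can achieve $\mu(a,e)=a$. If $B(z)=z^2b+O(z)$, then $C(u,w)=wb+O(1)$, and (\ref{prod}) implies $N(b)=1$. With the isometry $\Psi=\mu(b,\cdot)$, we put
\[
a\circ a'=\Psi^{-1}\mu(\Psi a,a')
\]
and replace $B,C$ by $\Psi^{-1}B,\Psi^{-1}C$. This product has the two-sided unit $e$, and $N$ is multiplicative. Adding $b_1\circ A(z)+b_0$ to $B(z)$ only changes $C$ by a constant. So we may assume that $B(z)=z^2e+O(z^{-1})$.

We divide the equation $C(u,z)\circ(A(z)-A(u))=B(z)-B(u)$ by $z-u$. It follows that $C(u,z)-A(u)$ has the form $ze+O(z^{-1})$, has coefficients in $E\otimes\K[[u^{-1}]]$, and reduces to $A(z)$ at $u=\infty$. By (\ref{prod}) and lemma~\ref{lem:rig}(ii),
\begin{equation}\label{shift}
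A^u(z)=g_u\big(C(u,z)-A(u)\big)
\end{equation}
with an isometry $g_u$ fixing $e$. The coefficients of $A(z)$ span $E$, so $g_u$ is a power series $1+\gamma u^{-1}+\cdots$.

Expansion in $u$ gives $C=ue+A+C_1u^{-1}+C_2u^{-2}+\cdots$, where $A=A(z)$. Here $C_1=A\circ A-B-a_1$, and $C_2-C_1\circ A$ is affine in $A$. The orders $u^{-1}$ and $u^{-2}$ of (\ref{shift}) are therefore
\begin{align}
B&=A_x+A\circ A+\gamma A-2a_1,\label{B}\\
\tfrac12(A_{xx}-A_{t_2})&=-\gamma A_x-A_x\circ A+(\mbox{polynomial of degree}\le2\mbox{ in }A).\label{second}
\end{align}
By general position, (\ref{second}) shows that $\gamma$ and the structure constants of $\circ$ lie in $\cO$. Then $B$, $C$ and $g_u$ have coefficients in $\cO$ as well. We may thus apply a further shift to (\ref{shift}). The product may still depend on $\mathbf t$, and we denote its shift by $\circ^v$.

\begin{proposition}\label{prop:assoc}
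The product $\circ$ is associative. Furthermore,
\[
g_u^v\,g_v=g_v^u\,g_u,\qquad g_v(a\circ b)=(g_va)\circ^v(g_vb).
\]
\end{proposition}
\emph{Proof:} Let $\cR_b$ and $\cR^v_b$ denote right multiplication by $b$ with respect to $\circ$ and $\circ^v$. By (\ref{shift}) and (\ref{B}), $A^{uv}(z)$ is a rational function of bounded degree in $\xi=A(z)$, $\xi'=A_x(z)$ and $\xi''=A_{xx}(z)$. It is affine in $\xi''$, with coefficient
\begin{equation}\label{coef}
g_u^v\,\big(\cR^v_{A^v(z)-A^v(u)}\big)^{-1}\,g_v\,\cR_{\xi-A(v)}^{-1}.
\end{equation}
From (\ref{shift}) we also get
\[
A^v(z)-A^v(u)=g_v\,\cR_{\xi-A(v)}^{-1}W,\qquad W:=B(z)-B(v)-C(u,v)\circ(\xi-A(v)).
\]
By the definition of $C$, the expression $W$ is symmetric in $u,v$. By (\ref{B}), we can use $(\xi,W)$ as coordinates instead of $(\xi,\xi')$.

Since $A^{uv}=A^{vu}$, general position implies that (\ref{coef}) is symmetric in $u,v$, identically in $\xi$ and $W$. The inverse of (\ref{coef}) sends a vector $Y$ to $\cR_{\xi-A(v)}M\cR_{\xi-A(v)}^{-1}W$, where
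\[
Mb:=g_v^{-1}\Big(\big((g_u^v)^{-1}Y\big)\circ^v(g_vb)\Big).
\]
Let $M'$ be the same map with $u$ and $v$ exchanged. With $\zeta=\xi-A(u)$ and $\delta=A(u)-A(v)$, the symmetry reads
\[
(1+\cR_\zeta^{-1}\cR_\delta)\,M=M'\,(1+\cR_\zeta^{-1}\cR_\delta)
\]
for generic $\zeta$. Rescaling $\zeta$ shows that $M=M'$ and that $M$ commutes with $\cR_\zeta^{-1}\cR_\delta$. Taking $\zeta=e$, we see that $M$ commutes with $\cR_\delta$, which is invertible because $N(\delta)\ne0$. Hence $M$ commutes with every $\cR_\zeta$.

It follows that $Mb=m\circ b$ with $m=Me=(g_u^vg_v)^{-1}Y$, and that $m\circ(b\circ\zeta)=(m\circ b)\circ\zeta$. Since $Y$ is arbitrary, so is $m$, and the product is associative. The equation $Me=M'e$ is the first of the stated identities, and $Mb=m\circ b$ is the second. \qed

\noindent\emph{Proof of theorem~\ref{thm:main}:} (1) Lemma~\ref{lem:poin} provides $g$ with $g^u=g_ug$ and $g(0)=1$. For constant $a$, the functions $N(ga)$ and $g^{-1}e$ are invariant under shifts, hence constant. So $g$ is an isometry fixing $e$.

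We replace $A,B,C$ by their images under $g^{-1}$, and the product by $g^{-1}(ga\circ gb)$. By proposition~\ref{prop:assoc}, the new product is invariant under shifts, so it is a constant associative product on $E$. Now (\ref{shift}) holds with $g_u=1$, and $\gamma=0$. Thus $A^u(z)+A(u)=C(u,z)$ is symmetric in $u,z$, and lemma~\ref{lem:poin} yields $\Phi$ with (\ref{APhi}). In view of (\ref{B}), the equation defining $C$ is (\ref{KP}).

Let $h$ lie in the radical of $E$. The polynomial $s\mapsto N(e+sh)$ has no zero, since $e+sh$ is invertible, so it equals $1$. As the radical is an ideal, $N(a+h)=N(a)$ for all invertible $a$. Hence $h=0$, and $E$ is a sum of matrix algebras. The form $N$ is a polynomial character of $\prod_i GL_{r_i}$, and so a product of powers of the determinants. The exponents are positive because $N$ is regular.

(2) Let $A$ and $A'$ be the series (\ref{APhi}) of $\Phi$ and $\Phi'$, and let $\circ'$ be the second product. By lemma~\ref{lem:rig}(ii) and general position, $A'=hA$ with an isometry $h$ over $\cO$. Equation (\ref{KP}) implies (\ref{second}) with $\gamma=0$, for both $A$ and $A'$. Comparing the two, we find that
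\[
h_xA_x-h(A_x\circ A)+(hA_x)\circ'(hA)
\]
is a polynomial in $A$ alone. So $h_x=0$, and $h$ maps $\circ$ to $\circ'$. Applying $h$ to (\ref{KP}) and comparing with (\ref{KP}) for $A'$ gives $h^uA^u(z)=hA^u(z)$. Hence $h$ is constant. Then $\Phi'-h\Phi$ is invariant under shifts and thus constant. \qed

\section{Norm forms and the discrete KP hierarchy}\label{sec:DKP}

For a sequence $(\Phi_k)_{k\in\mathbb Z}$, a superscript $+$ denotes the shift $k\mapsto k+1$. The potential discrete KP (pDKP) hierarchy \cite[section 4]{DMH} requires $\Omega(z)^+-\Omega(z)^u$ to be symmetric in $u,z$, where
\[
\Omega(z)=z(\Phi-\Phi^z)-(\Phi^+-\Phi^z)\Phi .
\]
Its Riccati solutions are obtained from $Z_k=H^kZ$, provided that $H$ and all $X_k(0)$ are invertible. Setting $w=0$ in (\ref{ricfay}), we see that the functions $\tau_k=\det X_k$ satisfy
\begin{equation}\label{DFay}
z^r\,\frac{\tau_k\,\tau_{k+1}^z}{\tau_k^z\,\tau_{k+1}}=N\big(A_k(z)-\alpha_k\big),
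\end{equation}
with $N=\det$ and $\alpha_k=A_k(0)$. Again there is a converse.

\begin{theorem}\label{thm:DKP}
Let $N$ be a regular form. Let $(\tau_k,A_k)$, $k\in\mathbb Z$, be solutions of (\ref{Fay}) in general position, which satisfy (\ref{DFay}) with some $\alpha_k\in E\otimes\cO$. Then the $\tau_k$ are tau functions of the components of a pDKP solution in the algebra of theorem~\ref{thm:main}.
\end{theorem}
\emph{Proof:} We fix $k$, drop the index, and write $\hat A=A_{k+1}$. After applying an isometry to $A$ and $\alpha$, we may assume (\ref{APhi}) and (\ref{KP}). Put $m(z)=\alpha^z+A(z)$ and $b(z)=B(z)-m(z)A(z)$. From (\ref{Fay}), (\ref{DFay}) and (\ref{KP}) we obtain
\begin{align*}
N(\hat A(w)-\hat A(z))\,N(A(w)-\alpha)&=N(A^z(w)-\alpha^z)\,N(A(w)-A(z))\\
&=N\big(B(w)-m(z)A(w)-b(z)\big).
\end{align*}
By general position of $A$, it follows that
\[
N(\eta-m(z)\xi-b(z))=P(\hat A(z);\xi,\eta)
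\]
identically in $\xi,\eta$. Here $P(s;\xi,\eta)$ is a polynomial that belongs to $\Lambda$ as a function of $s$, with leading part $N(-s)N(\xi-\alpha)$.

The terms of degree $r-1$ in $\eta$ determine $m(z)$ and $b(z)$ linearly. So these are polynomials $\hat m,\hat b$ of degree $\le r$ in $\hat A(z)$. By general position of $\hat A$, we have
\[
P(s;\xi,\eta)=N(\eta-\rho_\xi(s)),\qquad\rho_\xi(s):=\hat m(s)\xi+\hat b(s).
\]
For $\eta=\rho_\xi(s')$ this vanishes to order $r$ at $s=s'$. Hence
\[
N(\rho_\xi(s')-\rho_\xi(s))=N(\xi-\alpha)\,N(s'-s).
\]
By lemma~\ref{lem:rig}(ii), $\hat m$ and $\hat b$ are affine. Their linear parts satisfy $N(m_1(s)\xi+b_1(s))=N(s)N(\xi-\alpha)$. So $m_1$ is an isometry, and $m_1(s)\alpha+b_1(s)=0$ by lemma~\ref{lem:rig}(iii). Thus $\beta=m(z)\alpha+b(z)$ does not depend on $z$.

Let $\Phi^+=\Phi+\alpha$. Its series (\ref{APhi}) is $A^+(z)=m(z)-\alpha$, which differs from $m_1\hat A(z)$ by a term independent of $z$. So $\tau_{k+1}$ is a tau function of $\Phi^+$. The definition of $\beta$ reads
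\[
(A^+(z)+\alpha)(A(z)-\alpha)=B(z)-\beta,
\]
and the coefficient of $z^0$ gives $\beta=\alpha_x+\alpha^2$. This is (\ref{KP}) with $u=0$, if $\Phi^u$ is read as $\Phi^+$. The calculation that led to (\ref{omega}) now yields
\begin{equation}\label{omega0}
\omega(z)^++\omega_0=\omega_0^z+\omega(z),\qquad\omega_0:=(\Phi^+-\Phi)\Phi-\Phi_x .
\end{equation}
If $\omega(z)=\theta-\theta^z$ and $\theta^+:=\theta-\omega_0$, then $\omega(z)^+=\theta^+-(\theta^+)^z$. So $\Phi^+$ solves the pKP hierarchy.

By theorem~\ref{thm:main}(2), we can adjust the solutions at successive sites, using constant isomorphisms and additive constants, so that $\Phi_k^+=\Phi_{k+1}$ for all $k$. Starting from $\theta_0$, we define $\theta_k$ in both directions by $\theta^+=\theta-\omega_0$. By (\ref{omega0}), $\Omega(z)=\omega(z)-\omega_0=\theta^+-\theta^z$ at every site. This solves the pDKP hierarchy. \qed

\section{Conclusions}\label{sec:concl}

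In \cite{DMH}, the rank one condition is what leads from the Riccati hierarchy to a scalar KP hierarchy, continuous or discrete. We have seen that there is a scalar hierarchy for every rank, and that for solutions in general position it is equivalent to the matrix hierarchy. Among regular forms, the identity (\ref{Fay}) singles out the multiplicative forms of semisimple associative algebras. The symmetry of three Miwa shifts produces a product, and its consistency with a further shift makes that product associative.

Our results concern formal power series, and the bound $D$ supplied by B\'ezout's inequality is very large. We have not determined its optimal value. Nor have we decided whether, for $N=\det$, solutions of (\ref{Fay}) that are not in general position always come from the matrix hierarchy. It would also be interesting to eliminate $A$ for $r\ge3$ as explicitly as in (\ref{CM}).

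\end{document}
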